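\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\hk}{\widehat{k}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\ds}{\,d\sigma}
\newcommand{\dsb}{\,d\bar\sigma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The Minkowski Inequality for ALH Static Systems]{A Short Proof of the
Minkowski Inequality for Asymptotically Locally Hyperbolic Static Systems}
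\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvie and Wang recently obtained a sharp Minkowski inequality in
$3$-dimensional asymptotically locally hyperbolic (ALH) static spaces with
horizon boundary. The longest part of their proof shows that weak inverse mean
curvature flow (IMCF) is eventually smooth and then analyzes the smooth flow at
infinity. We give a proof, including rigidity, that needs neither step. Both are
replaced by an elementary estimate valid for every mean-convex $C^1$ surface far
out in the end. The genus hypothesis of the original theorem becomes unnecessary.

One configuration permitted by the original statement, a hyperbolic infinity
together with a horizon outside the surface, is obtained only in a modified form.
We explain why the original argument does not cover it either.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
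Far less is known about static vacuum black holes with negative cosmological
constant than about their asymptotically flat counterparts. Harvie and Wang
\cite{HW} recently derived several uniqueness theorems for them from a single
inequality for the total mean curvature of a surface. The purpose of this paper
is to give a short proof of that inequality.

The examples to keep in mind are the \textit{Kottler metrics}. Let
$(\widehat\Sigma,\widehat g)$ be a closed, connected, oriented surface of constant
curvature $\hk\in\{-1,0,1\}$ and area $w_2$. The Kottler space of mass $m$ is
\begin{equation}\label{kottler}
M=\widehat\Sigma\times[\rho_m,\infty),\qquad
g=V^{-2}d\rho^2+\rho^2\widehat g,\qquad
V^2=\hk+\rho^2-\frac{2m}{\rho},
\end{equation}
where the largest zero $\rho_m$ of $V^2$ is required to be positive and simple.

\begin{Definition}\label{alh}
An \textbf{ALH static system} is a connected Riemannian $3$-manifold $(M,g)$ with
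compact boundary $\pl M=\pl_1M\sqcup\dots\sqcup\pl_JM$ and a smooth function
$V\ge0$ such that:
\begin{enumerate}
\item $D^2V=V(\Ric+3g)$ and $\Delta V=3V$.
\item Outside a compact set, $M=\widehat\Sigma\times(\rho_0,\infty)$ and, for some
$\alpha>2$,
\begin{equation}\label{decay}
g=\bar g+O_1(\rho^{-\alpha}),\qquad V=\sqrt{\hk+\rho^2}+o_1(\rho^{-1}),\qquad
\bar g=\frac{d\rho^2}{\hk+\rho^2}+\rho^2\widehat g .
\end{equation}
The subscript $1$ indicates that the first $\bar g$-derivative has the same decay.
\item $\pl M=\{V=0\}$, and $DV\ne0$ there.
\end{enumerate}
\end{Definition}

This is the definition of \cite{HW}, except that three derivatives of $g-\bar g$
are controlled there. For the horizon $\pl_jM$ we write $A_j$, $\chi_j$ and
$\kappa_j=|DV|$ for the area, Euler characteristic and surface gravity, and we set
\begin{equation}\label{constants}
c_j=\frac{A_j}{3A_j+2\pi\chi_j},\qquad
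b_j=4(1-3c_j)\kappa_jA_j=\frac{8\pi\chi_j\,\kappa_jA_j}{3A_j+2\pi\chi_j}.
\end{equation}
The denominator is positive by Proposition \ref{HK}, so $b_j$ has the sign of $\chi_j$.

Throughout, $\Omega\subset M$ is a bounded connected open set with
\begin{equation}\label{domain}
\pl\Omega=\pl_1M\sqcup\dots\sqcup\pl_KM\sqcup\Sigma,\qquad 1\le K\le J,
\end{equation}
where $\Sigma$ is a smooth connected surface. As in the applications in \cite{HW},
the limiting case $\Omega=\varnothing$, $K=1$, $\Sigma=\pl_1M$ is allowed. We call
$\Sigma$ \textit{outer-minimizing} if no surface enclosing it, with or without
further horizons, has smaller area. This implies $H\ge0$.

\begin{Theorem}[Minkowski Inequality for Outer-Minimizing Surfaces]\label{main}
Let $(M,g,V)$ be an ALH static system and let $\Sigma$ be outer-minimizing. Assume
that $\chi_j\le0$ for every $j>K$. If $\hk=-1$, assume that $K=J$. Then
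\begin{equation}\label{mink}
\int_\Sigma VH\ds-6\int_\Omega V\dv+\sum_{j=1}^Kb_j\ \ge\ 2\hk\sqrt{w_2|\Sigma|}.
\end{equation}
Equality holds exactly when $J=1$, $(M,g,V)$ is a Kottler space, and $\Sigma$ is a
slice $\widehat\Sigma\times\{\rho\}$.
\end{Theorem}

Dividing \eqref{mink} by $2w_2$ gives the inequality of \cite[Theorem 1.2]{HW}. For
star-shaped surfaces in Kottler space it is due to Brendle-Hung-Wang \cite{BHW}
when $\hk=1$, and to Ge-Wang-Wu-Xia \cite{GWWX} when $\hk\le0$. We deduce it from
a statement that has no topological hypothesis. Let $a$ be the infimum of the
areas of surfaces that enclose both $\Omega$ and all of $\pl M$.

\begin{Theorem}[Minkowski Inequality with All Horizons]\label{general}
Let $(M,g,V)$ be an ALH static system and suppose that $H\ge0$ on $\Sigma$. Then
\begin{equation}\label{mink_general}
\int_\Sigma VH\ds-6\int_\Omega V\dv+\sum_{j=1}^Jb_j\ \ge\ 2\hk\sqrt{w_2a},
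\end{equation}
with the same equality case as in Theorem \ref{main}.
\end{Theorem}

\subsection{Comparison with the Original Statement}
Theorem \ref{main} differs from \cite[Theorem 1.2]{HW} in two ways. First, the
hypothesis (T1) of that theorem, $\min_j\chi_j\le\chi(\widehat\Sigma)$, is absent.
It served to prove regularity of the flow.

Second, the statement in \cite{HW} allows $\hk=-1$ with $K<J$. \emph{We do not
prove \eqref{mink} in this case.} We prove \eqref{mink_general} instead, where
$|\Sigma|\le a\le|\Sigma|+\sum_{j>K}A_j$. The argument of \cite{HW} has a gap in
the same case. In Theorem 4.8 there, the quotient $Q=q/|\Sigma_t|^{1/2}$, where $q$
is the left side of \eqref{mink}, is carried across an outside horizon by showing
that $q$ does not increase and that the area does not decrease. If $q<0$, however,
a gain in area \emph{raises} the quotient. When $\hk=-1$, every potential
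counterexample to \eqref{mink} has $q<0$, so this step does not exclude it.

None of the applications in \cite{HW} uses this configuration. Under the hypotheses
of \cite{HW}, topological censorship \cite{GSWW} would force it to consist of one
horizon with the genus of $\widehat\Sigma$ lying outside $\Sigma$ and spherical
horizons lying inside. We know of no such static system.

\subsection{Methods and Structure of the Paper}
The overall plan is that of \cite{BHW} and \cite{HW}: a quantity is monotone under
IMCF because of a Heintze-Karcher inequality, and its limit is estimated at
infinity. The limit is the hard part. It is reached in \cite{HW}, following
Lee-Neves \cite{LN} and Shi-Zhu \cite{SZ}, through genus control for the flow
surfaces, Geroch monotonicity, Allard's theorem, parabolic estimates for
star-shaped flows, and Beckner's Sobolev inequality. We use none of these. Apart
from linear elliptic theory and the isoperimetric inequality in $\R^3$, our only
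external input is the basic theory of weak IMCF from \cite{HI}.

Section 2 recalls that theory. We start the flow from $\Sigma$ and the outside
horizons simultaneously, so it never meets a horizon and is never restarted.

Section 3 proves the Heintze-Karcher inequality of Brendle \cite{B} with the
constants of Fogagnolo-Pinamonti \cite{FP}. The method is the Reilly-type argument
of Li-Xia \cite{LX} and \cite{FP}, which in vacuum reduces to two divergence
identities. These pass directly to nonsmooth surfaces, so no smoothing by mean
curvature flow is needed.

Section 4 establishes monotonicity. The growth inequality for $\int VH$ is known in
closely related settings \cite{FS,W,M,H}. We include a direct proof.

Section 5 contains the main new step. For a distant surface with $H\ge0$, one
application of the first variation formula bounds the monotone quantity below by
integrals that involve no curvature. These are then estimated by the divergence
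theorem if $\hk\le0$, and by the isoperimetric inequality if $\hk=1$. Transplanting
the Euclidean isoperimetric inequality by a radial map is a known device, see for
instance Li-Xu \cite{LXu}.

Section 6 proves both theorems. For rigidity, \cite{HW} appeals to the general
result of Borghini-Fogagnolo-Pinamonti \cite{BFP}. In vacuum a short ODE argument
suffices.

\begin{Notation}
$D$ is the Levi-Civita connection of $g$. The outward unit normal of a surface is
$\nu$, and its mean curvature is $H=\Div\nu$. We put $B=\Ric+3g$, so that $D^2V=VB$.
A \textit{region} is a bounded open set $U$ with $\pl U=\pl M\sqcup S$, where $S$ is
a closed $C^1$ surface, possibly disconnected, called its \textit{outer boundary}.
The \textit{weak mean curvature} of $S$ is defined by
$\int_S\Div_S\Xi\ds=\int_SH\langle\Xi,\nu\rangle\ds$ for all smooth vector fields $\Xi$.
\end{Notation}

\section{Preliminaries on Static Horizons and Weak IMCF}
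\subsection{The Horizons}
Tracing the static equation shows that the scalar curvature is $-6$. Hence $\tr B=3$
and $\Div B=0$. Since $D^2V=0$ on $\pl M$, each horizon is totally geodesic and
$\kappa_j$ is constant. Let $n=DV/\kappa_j$ be the normal of $\pl_jM$ pointing into
$M$. By the Gauss equation, $B(n,n)=-K_{\pl M}$, where $K_{\pl M}$ is the Gauss
curvature. For every region $U$ with outer boundary $S$, the divergence theorem gives
\begin{equation}\label{flux}
\int_S\pl_\nu V\ds=3\int_UV\dv+\sum_{j=1}^J\kappa_jA_j.
\end{equation}

\subsection{The Weak Flow}
Let $M_0$ be the closure of $M\setminus\overline\Omega$. Its boundary is
\[
\Gamma=\Sigma\sqcup\pl_{K+1}M\sqcup\dots\sqcup\pl_JM.
\]
The function $\log\rho$ is a proper subsolution of IMCF near infinity, because its
level sets have $H=2+o(1)$ while $|D\log\rho|=1+o(1)$. After filling in $\pl M$, we
may therefore apply \cite[Theorem 3.1]{HI} with initial surface $\Gamma$. This gives
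a proper, locally Lipschitz weak solution $u\ge0$ on $M_0$ with $u=0$ on $\Gamma$.
For $t>0$, let $\Omega_t=\Omega\cup\{u<t\}$ and let $\Sigma_t$ be its outer boundary.
We need the following facts from \cite[Sections 1, 3 and 5]{HI}; see also the
summary in \cite[Section 2]{W}.

\begin{Theorem}[Huisken-Ilmanen]\label{HI}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Each $\Sigma_t$ is a $C^{1,\beta}$ surface of area $e^ta$. For a.e.\ $t$, its
weak mean curvature satisfies $H=|Du|>0$ a.e.\ on $\Sigma_t$.
\item As $t\searrow0$, $\Sigma_t$ converges in $C^1$ to the boundary $\Sigma_0^+$ of
the strictly minimizing hull of the initial set. This is a $C^{1,1}$ surface with
$H=0$ off $\Gamma$ and $H=H_\Gamma$ a.e.\ on $\Sigma_0^+\cap\Gamma$.
\item Along a sequence $\epsilon\to0$, $u$ is the locally uniform limit of smooth
solutions of
\[
\Div\frac{Du_\epsilon}{W}=W,\qquad W=\sqrt{|Du_\epsilon|^2+\epsilon^2},
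\]
with locally uniformly bounded gradients. The graphs
$N_t^\epsilon=\{u_\epsilon(x)-\epsilon z=t\}\subset M_0\times\R$ have mean curvature
$W$ and locally uniformly bounded area. For a.e.\ $t$ they converge locally in $C^1$
to $\Sigma_t\times\R$.
\item If hypersurfaces $S_i$ with uniformly bounded weak mean curvature converge
locally in $C^1$ to $S$, then $\int_{S_i}\varphi H\to\int_S\varphi H$ for every
continuous $\varphi$ with compact support.
\end{enumerate}
\end{Theorem}

\section{The Heintze-Karcher Inequality in Vacuum}
Let $U$ be a region whose outer boundary $S$ is $C^{1,\beta}$. Given constants
$\gamma_j$, solve
\begin{equation}\label{dirichlet}
\Delta f-3f=-3\ \text{ in }U,\qquad f=0\ \text{ on }S,\qquad
f=\gamma_j\ \text{ on }\pl_jM,
\end{equation}
and define
\[
T=D^2f-fB+g,\qquad Y=f\,DV-V\,Df .
\]
The tensor $T$ is trace-free. It is also divergence-free, since
$\Div T=d\Delta f+\Ric(Df)-B(Df)=d(\Delta f-3f)=0$. Moreover,
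\begin{equation}\label{DY}
\langle D_vY,v'\rangle=V(g-T)(v,v')+(df\wedge dV)(v,v').
\end{equation}
It follows that
\begin{equation}\label{two_div}
\Div Y=3V,\qquad \Div\big(T(Y)\big)=-V|T|^2 .
\end{equation}

\begin{Proposition}[Heintze-Karcher Inequality with Remainder]\label{HK}
We have $3A_j+2\pi\chi_j>0$ for each $j$. If $S$ has bounded weak mean curvature with
$H>0$ a.e., and if $\gamma_j=2c_j$, then
\begin{equation}\label{HK_ineq}
\int_S\frac VH\ds-\frac32\int_UV\dv-\sum_{j=1}^Jc_j\kappa_jA_j
\ \ge\ \frac14\int_UV|T|^2\dv .
\end{equation}
\end{Proposition}

\begin{proof}
Let the $\gamma_j$ be arbitrary for now, and suppose first that $S$ is smooth, with
no sign condition on $H$. On $S$ we have $Y=-Vf_\nu\nu$ and
$D^2f(\nu,\nu)=-3-Hf_\nu$, so $T(\nu,\nu)=-2-Hf_\nu$. On $\pl_jM$ we have
$Y=\gamma_j\kappa_jn$ and $D^2f(n,n)=3\gamma_j-3$, so
$T(n,n)=\gamma_j(3+K_{\pl M})-2$. Integrating \eqref{two_div} and using
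Gauss-Bonnet, we find
\begin{align}
-\int_SVf_\nu\ds&=3\int_UV\dv+\sum_j\gamma_j\kappa_jA_j,\label{R1}\\
\int_UV|T|^2\dv+\int_SV(2f_\nu+Hf_\nu^2)\ds
&=\sum_j\kappa_j\big(\gamma_j^2(3A_j+2\pi\chi_j)-2\gamma_jA_j\big).\label{R2}
\end{align}

If $S$ only has bounded weak mean curvature, then it is of class $W^{2,p}$ for every
$p<\infty$ by elliptic regularity. Approximate it in $W^{2,p}$, $p>2$, by smooth
surfaces $S_i$. Then $H_i\to H$ in $L^p$. The global $C^{1,\beta}$ estimate
\cite[Theorem 8.33]{GT} shows that the corresponding solutions $f_i$ converge to $f$
in $C^1$ up to the boundary, and they converge smoothly in the interior. So
\eqref{R1} persists, and by Fatou's lemma \eqref{R2} persists with $\le$ in place
of equality.

Where $H>0$, the inequality $(2+Hf_\nu)^2\ge0$ reads
$4/H\ge-2f_\nu-(2f_\nu+Hf_\nu^2)$. Multiply by $V$, integrate, and insert \eqref{R1}
and \eqref{R2}:
\[
4\int_S\frac VH\ds\ \ge\ 6\int_UV\dv+\int_UV|T|^2\dv
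+\sum_j\kappa_j\big(4\gamma_jA_j-\gamma_j^2(3A_j+2\pi\chi_j)\big).
\]
If $S$ is a large coordinate slice, the left side is finite and independent of the
$\gamma_j$. Letting one $\gamma_j$ tend to $+\infty$ shows that
$3A_j+2\pi\chi_j>0$. The choice $\gamma_j=2c_j$ now gives \eqref{HK_ineq}.
\end{proof}

\section{Monotonicity along the Weak Flow}
Set $h(t)=\int_{\Sigma_t}VH\ds$ and $v(t)=\int_{\Omega_t}V\dv$.

\begin{Lemma}[Growth Inequality]\label{growth}
In the sense of distributions on $(0,\infty)$,
\[
h'\le\frac12h+2\int_{\Sigma_t}\pl_\nu V\ds .
\]
\end{Lemma}

\begin{proof}
Take $u_\epsilon$ and $W$ from Theorem \ref{HI}(iii), and put
\[
X=\frac{Du_\epsilon}{W},\qquad \eta=1-|X|^2=\frac{\epsilon^2}{W^2},\qquad
E=-W\langle D_XX,X\rangle=\tfrac12WX(\eta).
\]
Since $\Div X=W$, we have $E=\Div(\epsilon^2X/W)-\epsilon^2$. As
$|\epsilon^2X/W|\le\epsilon$, the integral of $E$ against a compactly supported
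function with bounded $C^1$ norm is $O(\epsilon)$.

Consider the vector field
\[
Z=V(WX-D_XX)+X(V)X-DV .
\]
The identity $\Div(D_XX)=X(W)+\tr\big((DX)^2\big)+\Ric(X,X)$ and the static
equations give
\begin{align}
\Div Z&=V\Big(W^2-\tr\big((DX)^2\big)\Big)+2\langle Du_\epsilon,DV\rangle-3V\eta,
\label{divZ}\\
\langle Z,Du_\epsilon\rangle&=V(W^2-\epsilon^2+E)-\eta WX(V)
=VW^2+VE+O(\epsilon).\label{fluxZ}
\end{align}
Now $DX=W^{-1}P\,D^2u_\epsilon$, where $P=\mathrm{Id}-X\otimes X$ is positive
definite. Thus $DX-\frac12WP$ is the product of $P$ with a symmetric endomorphism.
It has real eigenvalues, so its square has nonnegative trace. Since
$W\tr(P\,DX)=W^2+E$ and $\tr P^2=2+\eta^2$, this means
\begin{equation}\label{trace}
\tr\big((DX)^2\big)\ \ge\ W^2+E-\tfrac14W^2(2+\eta^2)
\ \ge\ \tfrac12W^2+E-\tfrac14\epsilon^2 .
\end{equation}

Let $0\le\phi\in C_c^\infty((t_1,t_2))$ with $0<t_1<t_2$, and let $G=\{t_1<u<t_2\}$.
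For small $\epsilon$, the function $\phi(u_\epsilon)$ has compact support in $G$.
Integrating $\Div(\phi(u_\epsilon)Z)$ over $G$ and using
\eqref{divZ}--\eqref{trace}, we get
\begin{equation}\label{approx}
-\int_G\phi'(u_\epsilon)VW^2\dv\le
\int_G\phi(u_\epsilon)\Big(\tfrac12VW^2+2\langle Du_\epsilon,DV\rangle\Big)\dv
+O(\epsilon).
\end{equation}

It remains to let $\epsilon\to0$. Since $Du_\epsilon\rightharpoonup Du$, the co-area
formula shows that $\int_G\phi(u_\epsilon)\langle Du_\epsilon,DV\rangle$ tends to
$\int\phi(t)\int_{\Sigma_t}\pl_\nu V\ds\,dt$. For the other terms, let $\psi$ be
$\phi$ or $\phi'$, and fix $\zeta\in C_c(\R)$ with $\int\zeta=1$. The co-area formula
for $u_\epsilon(x)-\epsilon z$ on $G\times\R$, together with Theorem
\ref{HI}(iii)--(iv) and bounded convergence, gives
\[
\int_G\psi(u_\epsilon)VW^2\dv
=\int\psi(t)\int_{N_t^\epsilon\cap(G\times\R)}\zeta(z)VH\ds\,dt+O(\epsilon)
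\ \longrightarrow\ \int\psi(t)h(t)\,dt .
\]
So \eqref{approx} converges to the claimed inequality, tested against $\phi$.
\end{proof}

Define $q(t)=h(t)-6v(t)+\sum_{j=1}^Jb_j$, and let $q_0$ be the left side of
\eqref{mink_general}. Let $\mathcal D(t)$ be the left side of \eqref{HK_ineq} for
$U=\Omega_t$. By Proposition \ref{HK}, $\mathcal D(t)\ge0$ for a.e.\ $t$.

\begin{Proposition}[Monotonicity]\label{monotone}
Suppose that $H\ge0$ on $\Sigma$. Then for a.e.\ $t>0$,
\begin{equation}\label{mono}
q_0\ \ge\ e^{-t/2}q(t)+6\int_0^te^{-s/2}\mathcal D(s)\,ds+6\int_{\{u=0\}}V\dv .
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma \ref{growth} and \eqref{flux},
\[
h'\le\tfrac12h+6v+2\sum_j\kappa_jA_j .
\]
By the co-area formula and $H=|Du|$, we have as measures
\[
v'\ge\int_{\Sigma_t}\frac VH\ds=\tfrac32v+\sum_jc_j\kappa_jA_j+\mathcal D .
\]
In view of \eqref{constants}, these combine to $q'\le\frac12q-6\mathcal D$. Hence
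$e^{-t/2}q(t)+6\int_0^te^{-s/2}\mathcal D\,ds$ agrees a.e.\ with a non-increasing
function.

Now let $t\searrow0$ outside a null set. Then
$v(t)\to\int_\Omega V+\int_{\{u=0\}}V$. By Theorem \ref{HI}(ii) and (iv),
\[
h(t)\to\int_{\Sigma_0^+}VH\ds\le\int_\Gamma VH\ds=\int_\Sigma VH\ds .
\]
This proves \eqref{mono}.
\end{proof}

\section{Mean-Convex Surfaces near Infinity}
The estimate in this section does not involve the flow. The surface may have any
topology and need not be a graph.

\begin{Proposition}[Asymptotic Minkowski Inequality]\label{asymptotic}
For every $\delta\in(0,1)$ there is an $R$ with the following property. Let $U$ be a
region whose outer boundary $S$ lies in $\{\rho>R\}$ and has bounded weak mean
curvature $H\ge0$. Then
\[
\int_S(VH-2\,\pl_\nu V)\ds\ \ge\ (2\hk-\delta)\sqrt{w_2|S|}.
\]
\end{Proposition}

\begin{proof}
In the end, write $\bar g=dr^2+\rho^2\widehat g$, so that
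$d\rho/dr=\bar V:=\sqrt{\hk+\rho^2}$ and $d\bar V/dr=\rho$. Let $\bar\nu$ and
$d\bar\sigma$ be the normal and area element of $S$ for $\bar g$. The two areas of
$S$ have ratio $1+O(R^{-\alpha})$, so it is enough to prove the claim with $|S|$
measured in $\bar g$, and we do so. Put
\[
\tau=\bar g(\pl_r,\bar\nu)\in[-1,1],\qquad
I_1=\int_S\rho(1-\tau)\dsb,\qquad I_2=\int_S\rho^{-1}\dsb .
\]

\smallskip\noindent\textit{Step 1: removing the mean curvature.}
The vector field $\Xi=V\pl_r/|\pl_r|_g$ has length $V$. Since $H\ge0$,
\[
\int_SVH\ds\ge\int_SH\langle\Xi,\nu\rangle\ds=\int_S\Div_S\Xi\ds .
\]
By \eqref{decay} and $\alpha>2$,
\[
D\Xi=\bar D(\bar V\pl_r)+o(\rho^{-1})
=\rho\,\mathrm{Id}+\frac{\hk}{\rho}(\mathrm{Id}-dr\otimes\pl_r)+o(\rho^{-1}).
\]
Replacing $\nu,d\sigma$ by $\bar\nu,d\bar\sigma$ in a term of size $O(\rho)$ costs
$O(\rho^{1-\alpha})=o(\rho^{-1})$. Also $\pl_\nu V=\rho\tau+o(\rho^{-1})$. Therefore
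\[
\int_S(VH-2\,\pl_\nu V)\ds\ \ge\
\int_S\Big(2\rho(1-\tau)+\frac{\hk(1+\tau^2)+o(1)}{\rho}\Big)\dsb ,
\]
where $o(1)\to0$ as $R\to\infty$, independently of $S$. Since
$0\le2-(1+\tau^2)\le2(1-\tau)$, for large $R$ we obtain
\begin{equation}\label{step1}
\int_S(VH-2\,\pl_\nu V)\ds\ \ge\ (2-\delta)I_1+(2\hk-\delta)I_2 .
\end{equation}

\smallskip\noindent\textit{Step 2: the case $\hk\le0$.}
Let $\ell=\sqrt{|S|/w_2}$ and $\psi=\rho^{-2}\min\{\ell,2\rho\}$. Since $\rho^2\psi$
is non-decreasing, the field $\psi\,\pl_r$ has nonnegative $\bar g$-divergence. Its
flux through $S$ is thus at most its flux through a very large slice, which is
$\ell w_2$. By the arithmetic-geometric mean inequality,
$\psi\le2\rho^{-1}\le\ell^{-1}+\psi$. Hence
\[
2I_2\le\frac{|S|}{\ell}+\int_S\psi\tau\dsb+\int_S\psi(1-\tau)\dsb
\le2\sqrt{w_2|S|}+2R^{-2}I_1 .
\]
Substituting this into \eqref{step1} proves the claim as soon as $R^2\ge3$.

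\smallskip\noindent\textit{Step 3: the case $\hk=1$.}
Here $\widehat\Sigma=S^2\subset\R^3$ and $w_2=4\pi$. Map the end into $\R^3$ by
$\Phi(\theta,\rho)=\rho^{2/3}\theta$. The surface $\Phi(S)$ bounds a set containing
the ball of radius $R^{2/3}$. Because $|\Phi|^3=\rho^2$, this set has volume
$\Theta/3$, where $\Theta=\int_S\tau\dsb$. In particular,
\begin{equation}\label{Theta}
|S|\ge\Theta\ge4\pi R^2,\qquad \Theta\ge|S|-R^{-1}I_1 .
\end{equation}
The map $\Phi$ stretches $\bar g$-lengths by $\rho^{-1/3}$ along the slices and by
$\frac23\rho^{-1/3}\bar V$ radially. So its area factor $\mathcal J$ on $S$ satisfies
\begin{align*}
\mathcal J^2&=\rho^{-4/3}\Big(\tau^2+\tfrac49(1+\rho^2)(1-\tau^2)\Big)\\
&\le\rho^{-4/3}\Big(1+\tfrac89\rho^2(1-\tau)\Big)
\le\Big(\rho^{-1}+\tfrac23\rho(1-\tau)\Big)^{4/3},
\end{align*}
the last step being Bernoulli's inequality. The isoperimetric inequality in $\R^3$
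and H\"older's inequality now give
\[
4\pi\Theta^2\le\Big(\int_S\mathcal J\dsb\Big)^3
\le\Big(I_2+\tfrac23I_1\Big)^2|S| .
\]
Together with \eqref{Theta}, this yields
$I_2+\frac23I_1\ge\sqrt{4\pi|S|}-R^{-2}I_1$. For $R^2\ge3$ we conclude that
$I_1+I_2\ge\sqrt{4\pi|S|}$, and \eqref{step1} finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}
\subsection{The Inequality \eqref{mink_general}}
By \eqref{flux}, $q(t)$ differs from $\int_{\Sigma_t}(VH-2\,\pl_\nu V)\ds$ by a
constant. The regions $\Omega_t$ exhaust $M$ and $|\Sigma_t|=e^ta$. So Proposition
\ref{asymptotic} gives
\[
\liminf_{t\to\infty}e^{-t/2}q(t)\ge2\hk\sqrt{w_2a},
\]
where $t$ avoids a null set. With \eqref{mono} we obtain
\begin{equation}\label{final}
q_0\ \ge\ 2\hk\sqrt{w_2a}+6\int_0^\infty e^{-t/2}\mathcal D(t)\,dt
+6\int_{\{u=0\}}V\dv ,
\end{equation}
which contains \eqref{mink_general}.

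\subsection{The Equality Case}
A slice of Kottler space has $a=|\Sigma|=w_2\rho^2$, as the outward unit normal field
of the slices has nonnegative divergence. Further,
\[
\int_\Sigma VH\ds=2w_2(\rho^3+\hk\rho-2m),\qquad
6\int_\Omega V\dv=2w_2(\rho^3-\rho_m^3),\qquad b_1=2\hk w_2\rho_m .
\]
Since $2m=\rho_m^3+\hk\rho_m$, equality holds.

Conversely, assume equality in \eqref{mink_general}. By \eqref{final}, the set
$\{u=0\}$ has measure zero and $\mathcal D(t)=0$ for a.e.\ $t$. Fix such a $t$, and
let $f,T,Y$ be as in Proposition \ref{HK} for $U=\Omega_t$. Then $T=0$, that is,
$D^2f=fB-g$.

\smallskip\noindent\textit{Step 1: a transport equation.}
Differentiating $D^2V=VB$ and $D^2f=fB-g$ gives
\[
f\,D_iD_jD_kV-V\,D_iD_jD_kf=Y_iB_{jk}.
\]
After antisymmetrizing in $i,j$, the left side becomes
$\langle\mathrm{Rm}(e_i,e_j)Y,e_k\rangle$, which vanishes on contraction with $Y^k$.
Hence $Y\wedge B(Y)=0$, where we identify vectors with $1$-forms. The $2$-form
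$F=df\wedge dV$ therefore satisfies
\[
D_YF=\big(fB(Y)-Y\big)\wedge dV+V\,df\wedge B(Y)=B(Y)\wedge Y+VF=VF .
\]
On $\pl_1M$ we have $F=0$, since $f$ and $V$ are both constant there. So $F=0$ along
every integral curve of $Y$ that starts on $\pl_1M$. By \eqref{DY},
$DY=V\,\mathrm{Id}$ along these curves.

\smallskip\noindent\textit{Step 2: the metric.}
Put $\varrho=|Y|$ and $e=Y/\varrho$. On $\pl_1M$ we have $e=n$ and
$\varrho=\rho_m:=2c_1\kappa_1>0$. Along the curves of Step 1,
\begin{equation}\label{De}
D\varrho=Ve,\qquad De=\frac V\varrho(\mathrm{Id}-e\otimes e).
\end{equation}
Thus $\varrho$ increases along them, and they are the geodesics normal to $\pl_1M$.
They cannot run into a horizon, because $Y$ points into $M$ along all of $\pl M$. So
the flow of $e$ embeds $\pl_1M\times[0,r_t)$ in $\Omega_t\cup\pl M$, where
$r_t=\operatorname{dist}(\pl_1M,\Sigma_t)$. If $r$ now denotes arclength along these
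geodesics, then $e=Dr$, and \eqref{De} shows that
\[
\varrho=\varrho(r),\qquad V=\varrho',\qquad g=dr^2+\varrho^2g_0,\qquad
g_0=\rho_m^{-2}g|_{\pl_1M}.
\]
The equation $\Delta V=3V$ becomes $(\varrho^2\varrho'')'=(\varrho^3)'$. Integrating
twice,
\[
\varrho''=\varrho+\frac m{\varrho^2},\qquad V^2=k+\varrho^2-\frac{2m}\varrho .
\]
The constants $m$ and $k$ are determined by $\varrho(0)=\rho_m$, $\varrho'(0)=0$ and
$\varrho''(0)=\kappa_1$, so they do not depend on $t$. Since $g$ has scalar curvature
$-6$, the metric $g_0$ has Gauss curvature $k$.

Letting $t\to\infty$, we obtain an embedding of $\pl_1M\times[0,\infty)$. As
$\varrho^2\varrho''$ is positive and increasing, both $\varrho$ and $V$ tend to
infinity. The image is therefore closed as well as open, so it is all of $M$, and
$J=1$. At infinity, $V^2-|DV|^2$ tends to $k$ by the formulas above and to $\hk$ by
\eqref{decay}. Thus $k=\hk$. Finally, $(\pl_1M,g_0)$ is isometric to
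$(\widehat\Sigma,\widehat g)$, since each is the boundary at infinity of $V^{-2}g$.
So $(M,g,V)$ is the Kottler space \eqref{kottler}.

\smallskip\noindent\textit{Step 3: the surface.}
Return to a fixed $t$ with $\mathcal D(t)=0$. Since $V\,Df=f\,DV-Y$, the function $f$
depends only on $r$ in $\{r\le r_t\}$. It is positive in $\Omega_t$ by the maximum
principle, and it vanishes on $\Sigma_t$. The slice $\{r=r_t\}$ touches $\Sigma_t$,
so $f$ vanishes on the whole slice, which therefore lies in $\Sigma_t$. As $\Omega$ is
connected, $\Omega\subset\{r<r_t\}\subset\Omega_t$. Let $t\searrow0$ and
$r_0=\lim r_t$. Because $\{u=0\}$ has measure zero, $\Omega$ agrees with $\{r<r_0\}$ up
to a null set. Hence $\Sigma$ is a slice. This completes the proof of Theorem
\ref{general}. \qed

\subsection{Proof of Theorem \ref{main}}
Since $\Sigma$ is outer-minimizing, we have $H\ge0$ and $a\ge|\Sigma|$. If $K=J$, then
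$a=|\Sigma|$, and \eqref{mink} is the same as \eqref{mink_general}. If $K<J$, then by
assumption $\hk\ge0$ and $b_j\le0$ for $j>K$. Therefore
\[
\int_\Sigma VH\ds-6\int_\Omega V\dv+\sum_{j=1}^Kb_j
\ \ge\ q_0\ \ge\ 2\hk\sqrt{w_2a}\ \ge\ 2\hk\sqrt{w_2|\Sigma|}.
\]
In both cases, equality in \eqref{mink} forces equality in \eqref{mink_general}, and
the rigidity statement follows from Theorem \ref{general}. \qed

\begin{thebibliography}{99}
\bibitem{BFP} S.~Borghini, M.~Fogagnolo and A.~Pinamonti, \emph{The equality case in
the substatic Heintze-Karcher inequality}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{B} S.~Brendle, \emph{Constant mean curvature surfaces in warped product
manifolds}, Publ. Math. IH\'ES \textbf{117} (2013), 247--269.

\bibitem{BHW} S.~Brendle, P.-K.~Hung and M.-T.~Wang, \emph{A Minkowski inequality for
hypersurfaces in the anti-de Sitter-Schwarzschild manifold}, Comm. Pure Appl. Math.
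\textbf{69} (2016), 124--144.

\bibitem{FP} M.~Fogagnolo and A.~Pinamonti, \emph{New integral estimates in substatic
Riemannian manifolds and the Alexandrov theorem}, J. Math. Pures Appl. \textbf{163}
(2022), 299--317.

\bibitem{FS} A.~Freire and F.~Schwartz, \emph{Mass-capacity inequalities for
conformally flat manifolds with boundary}, Comm. Partial Differential Equations
\textbf{39} (2014), 98--119.

\bibitem{GSWW} G.~Galloway, K.~Schleich, D.~Witt and E.~Woolgar, \emph{Topological
censorship and higher genus black holes}, Phys. Rev. D \textbf{60} (1999), 104039.

\bibitem{GWWX} Y.~Ge, G.~Wang, J.~Wu and C.~Xia, \emph{A Penrose inequality for graphs
over Kottler space}, Calc. Var. Partial Differential Equations \textbf{52} (2015),
755--782.

\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, 2001.

\bibitem{H} B.~Harvie, \emph{On weak inverse mean curvature flow and Minkowski-type
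inequalities in hyperbolic space}, arXiv:2404.08410.

\bibitem{HW} B.~Harvie and Y.-K.~Wang, \emph{On the geometry and uniqueness of
asymptotically locally hyperbolic static vacuum black holes}, arXiv:2509.18026.

\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the
Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{LN} D.~Lee and A.~Neves, \emph{The Penrose inequality for asymptotically
locally hyperbolic spaces with nonpositive mass}, Comm. Math. Phys. \textbf{339}
(2015), 327--352.

\bibitem{LXu} H.~Li and B.~Xu, \emph{A class of weighted isoperimetric inequalities in
hyperbolic space}, arXiv:2210.12632.

\bibitem{LX} J.~Li and C.~Xia, \emph{An integral formula and its applications on
sub-static manifolds}, J. Differential Geom. \textbf{113} (2019), 493--518.

\bibitem{M} S.~McCormick, \emph{On a Minkowski-like inequality for asymptotically flat
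static manifolds}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4039--4046.

\bibitem{SZ} Y.~Shi and J.~Zhu, \emph{Regularity of inverse mean curvature flow in
asymptotically hyperbolic manifolds with dimension 3}, Sci. China Math. \textbf{64}
(2021), 1109--1126.

\bibitem{W} Y.~Wei, \emph{On the Minkowski-type inequality for outward minimizing
hypersurfaces in Schwarzschild space}, Calc. Var. Partial Differential Equations
\textbf{57} (2018), Paper No.~46.
\end{thebibliography}

\end{document}
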